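\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\angles}{\langle}{\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\defeq}{\coloneqq}

\title{Expansion in powers of simple groups of Lie type\\ via linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

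\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a nonabelian finite simple group that is neither alternating nor a
Suzuki group. Lubotzky and Shomroni showed that every $d$-generated power $G^m$
has $O(d)$ generators with spectral gap $\Omega(d^{-\log_23})$. We give a short
proof, which also improves the gap to an absolute constant, as they
conjectured. The proof is an elementary deduction from the known case $m=1$ and
Gluck's bound on character ratios. It consists of an induction on the dimension
of a finite vector space, and a count of $2$-by-$2$ matrices over $\F_q[t]$.
\end{abstract}

\tableofcontents

\section{Introduction}

How many elements does it take to make a finite group an expander? One needs
at least enough to generate it, and we would like to know when a constant
multiple of that number suffices. A multiset $S$ in a finite group $\Gamma$ is
\textbf{symmetric} if inversion preserves its multiplicities. Its normalized
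\textbf{spectral gap}, $\gap_\Gamma(S)$, is the least eigenvalue of
$I-|S|^{-1}\sum_{g\in S}g$ on the functions in $\ell^2(\Gamma)$ of mean zero.

Let $\mathcal L$ be the family of nonabelian finite simple groups that are
neither alternating groups nor Suzuki groups. Kassabov, Lubotzky and
Nikolov~\cite{KLN,LubotzkyLie} showed that these groups have boundedly many
generators with a uniform gap. Kassabov obtained the same for large powers of
$\SL_{3n}(\F_q)$ (see \cite[Section~4]{KLN}). The main theorem of Lubotzky and
Shomroni~\cite[Theorem~1.2]{LS} treats all powers of all $G\in\mathcal L$. It is
the following statement with the weaker bound $C^{-1}d^{-\log_23}$ on the gap.

\begin{theorem}[Main theorem]\label{thm:main}
For some absolute constant $C>0$, the following holds for all $G\in\mathcal L$,
$d\ge2$ and $m\ge1$. If $G^m$ can be generated by $d$ elements, then it has a
symmetric generating multiset $S$ with
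\[
 |S|\le Cd,\qquad \gap_{G^m}(S)\ge C^{-1}.
\]
\end{theorem}

This proves \cite[Conjecture~1.4]{LS} for the groups in $\mathcal L$. A gap
independent of $d$ was obtained earlier by Salehi Golsefidy and Li for the
powers of a fixed group $\SL_n(\F_p)$ with $n\ge3$ and $p\ge5$ (see
\cite[Theorem~1.3]{LS}).

The proof in \cite{LS} has two separate constructions. In high rank it uses
property~(T) of noncommutative universal lattices~\cite{EJ} and the generation
of powers of matrix rings. In bounded rank it uses the Cartwright--Steger
group, strong approximation, and the Ramanujan property of square-free
congruence quotients. Each construction is followed by a decomposition of $G$
as a bounded product of subgroups, and then by an amplification theorem.

Here one construction serves all of $\mathcal L$. Apart from standard facts on
the simple groups, we quote two theorems, both about $G$ alone, and use each
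once: the case $m=1$, and Gluck's bound on character ratios. The case $m=1$ is
itself deep, and it is quoted in \cite{LS} too, for $\PSL_2(\F_q)$. We use it
only to choose generators of the diagonal copy of $G$. The passage from $G$ to
$G^m$ is proved in full below, with no use of property~(T), Ramanujan graphs,
strong approximation or product decompositions of $G$.

Sabatini asked whether the groups $\PSL_2(\F_p)^p$ can be made expanders, and
this was answered in \cite{LS}. Our count gives three explicit generators.

\begin{corollary}\label{cor:sabatini}
For all large primes $p$, the three elements
\[
 \begin{pmatrix}1&1\\0&1\end{pmatrix}_{t\in\F_p},\qquad
 \begin{pmatrix}1&0\\1&1\end{pmatrix}_{t\in\F_p},\qquad
 \begin{pmatrix}1&t\\0&1\end{pmatrix}_{t\in\F_p}
\]
of $\SL_2(\F_p)^p$, with their inverses, have gap at least a positive absolute
constant.
\end{corollary}

Throughout, $F=\F_q$. We regard a power of $G$ as the group $G^X$ of all
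functions $X\to G$, and we take $X$ to be a vector space over $F$. For a
nonzero linear form $\ell\in X^*$, let
\[
 H_\ell\defeq\{f\circ\ell:f\in G^F\}\cong G^F
\]
be the group of functions that depend only on $\ell$. The key point is that
these subgroups control $G^X$ with a loss independent of $\dim X$. We write
$V^H$ for the space of $H$-fixed vectors.

\begin{theorem}[Amplification]\label{thm:amplification}
Let $G$ be a finite perfect group, and let $X\ne0$ be a finite-dimensional
vector space over $F$. For every unitary representation $V$ of $G^X$ and every
$v\in V$,
\[
 \dist\bigl(v,V^{G^X}\bigr)\le5\max_{0\ne\ell\in X^*}\dist\bigl(v,V^{H_\ell}\bigr).
\]
\end{theorem}

\subsection{Proof overview}

We must show that a vector almost fixed by the generators is almost fixed by
$G^X$.

\paragraph{Amplification.}
We prove Theorem~\ref{thm:amplification} by dividing $X$ by one line at a time.
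The loss in dimension $k$ is $O(2^{-k})$, which is summable. The angle estimate
behind this extends the argument of \cite[Lemma~3.3]{LS} from one column of a
table to several parallel lines. Inductions of this kind were used for the Kac
walk by Carlen, Carvalho and Loss~\cite{CCL}. For angles between fixed spaces,
see also \cite{EJ,KassabovAngles}.

\paragraph{One variable.}
The group $G^F$ is controlled by the constants and the functions
$t\mapsto u(at)$, for a suitable one-parameter subgroup $u$ of $G$. For
$\SL_2(F)$ we prove this by the method of Sarnak and Xue~\cite{SX}, who compare
the multiplicity of an eigenvalue with a count of matrices in a congruence
subgroup (see also \cite{Gamburd,DSV}). Over $F[t]$ the count takes a few
lines. Gluck's bound carries the result to $G$.

\paragraph{Many variables.}
It remains to control the functions $u\circ\ell$ for $\ell\in X^*$. They form an
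abelian group, so it is enough to reach the forms that make up a good linear
code, as in Alon--Roichman~\cite{AR}. We obtain these from $O(d)$ functions by
conjugating with constants. This use of few orbits follows Alon, Lubotzky and
Wigderson~\cite{ALW}, and is also found in \cite{LubotzkyLie,LS}.

\subsection*{AI disclosure}
This paper was written by Claude, an AI model made by Anthropic.

\section{Preliminaries}

We write $A\ll B$ if $A\le cB$ for an absolute constant $c$, and we put
$[g,h]\defeq ghg^{-1}h^{-1}$. Representations are unitary and
finite-dimensional. Let $\pi$ be a representation of a finite group $\Gamma$ on
$V$. For $H\le\Gamma$, let $P_H\defeq\E_{h\in H}\pi(h)$ be the orthogonal
projection onto $V^H$. For $v\in V$ and $g\in\Gamma$, put
\[
 \delta_H(v)\defeq\|v-P_Hv\|=\dist(v,V^H),\qquad |g|_v\defeq\|\pi(g)v-v\|.
\]
We use the following immediate relations freely:
\[
 |gh|_v\le|g|_v+|h|_v,\qquad |g^{-1}|_v=|g|_v,\qquad
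 \delta_H(v)\le\max_{h\in H}|h|_v\le2\delta_H(v).
\]
The squares $\delta_H(v)^2$ and $|g|_v^2$ are additive over orthogonal sums of
representations. Hence an inequality $\delta_\Gamma(v)\ll\delta_H(v)+\delta_K(v)$
need only be checked in the nontrivial irreducible representations. Likewise,
$\gap_\Gamma(S)$ is the largest $\varepsilon$ such that
\begin{equation}\label{eq:gap}
 E_S(v)\defeq\frac1{2|S|}\sum_{g\in S}|g|_v^2\ge\varepsilon\,\delta_\Gamma(v)^2
 \qquad\text{for all $\pi$ and $v$.}
\end{equation}
A multiset with positive gap generates $\Gamma$, and passing to a quotient does
not decrease the gap.

These are the two theorems that we quote.

\begin{theorem}[{Kassabov--Lubotzky--Nikolov \cite[Theorem~1]{KLN}, \cite[Theorem~1.1]{LubotzkyLie}}]
\label{thm:KLN}
Every $G\in\mathcal L$ has a symmetric multiset $S_0$ with $|S_0|\ll1$ and
$\gap_G(S_0)\gg1$.
\end{theorem}

\begin{theorem}[Gluck \cite{Gluck93,Gluck95}]\label{thm:gluck}
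There is an absolute constant $\theta<1$ such that $|\chi(g)|\le\theta\chi(1)$
for every $G\in\mathcal L$, every nontrivial irreducible character $\chi$ of $G$
and every $1\ne g\in G$.
\end{theorem}

The references for Theorem~\ref{thm:KLN} state combinatorial expansion, which
is equivalent by the discrete Cheeger inequality. Gluck's theorem concerns the
groups of Lie type. By the classification, only finitely many groups in
$\mathcal L$ are not of Lie type, and these only affect the constants.

For a finite set $X$, we denote by $\Delta\le G^X$ the group of constant
functions. An irreducible representation of $G^X$ is a tensor product
$V=\bigotimes_{x\in X}V_x$ of irreducible representations of $G$. Its
\textbf{support} is the set $Z$ of those $x$ for which $V_x$ is nontrivial. The
representation factors through the restriction map $G^X\to G^Z$.

The next observation is a variant of the first step in the proof of
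\cite[Lemma~3.3]{LS}.

\begin{observation}\label{obs:schur}
Let $\pi$ be an irreducible representation of $G^X$ on $V$, with character
$\chi$. Let $Y\subseteq X$, and let $H\le G^X$ be a subgroup whose restriction
map to $G^Y$ is onto. If $v\in V^H$, and $g\in G^X$ is trivial outside $Y$, then
\[
 \angles{\pi(g)v,v}=\frac{\chi(g)}{\chi(1)}\,\|v\|^2.
\]
\end{observation}

\begin{proof}
The left side does not change when $g$ is conjugated by an element of $H$, and
these conjugates make up the whole conjugacy class of $g$ in $G^X$. By Schur's
lemma, the average of $\pi$ over this class is the scalar $\chi(g)/\chi(1)$.
\end{proof}

\section{Amplification}

In this section $G$ is a finite perfect group and $X$ is a vector space of
dimension $k$ over $F$. A \textbf{line} is a one-dimensional subspace, so $X$
has $N_k\defeq(q^k-1)/(q-1)$ lines. For a line $L$, we identify $G^{X/L}$ with
the group of functions on $X$ that are constant on the cosets of $L$, and we
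abbreviate $P_{G^{X/L}}$ to $P_L$.

\begin{lemma}\label{lem:lines}
Let $k\ge2$. In every representation of $G^X$ without nonzero fixed vectors, the
average of $P_L$ over all lines satisfies
\[
 \|\E_LP_L\|\le\varepsilon_k\defeq\frac1{2^k-1}+2^{1-k}.
\]
\end{lemma}

\begin{proof}
We may assume that $V=\bigotimes_xV_x$ is irreducible, with support
$Z\ne\emptyset$. Let $W$ be the span of $Z-Z$, and let $s\defeq\dim W$. If $s$ is
small, most $P_L$ will vanish, and if $s$ is large, they will be nearly
orthogonal.

If $L\not\subseteq W$, then the points of $Z$ lie in distinct cosets of $L$.
Hence $G^{X/L}$ maps onto $G^Z$, and $P_L=0$.

Next, let $L$ and $L'$ be distinct lines in $W$. We claim that
\begin{equation}\label{eq:angle}
 \|P_{L'}P_L\|\le2^{1-s}.
\end{equation}
The image of $Z$ in $X/(L+L')$ spans an affine subspace of dimension $s-2$, so
there are $z_1,\ldots,z_{s-1}\in Z$ in distinct cosets of $L+L'$. Let
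$Y\defeq\bigcup_i(z_i+L')$, and let $K\cong G^{s-1}$ be the group of elements of
$G^{X/L'}$ that are trivial outside $Y$. The points of $Y$ lie in distinct
cosets of $L$, so Observation~\ref{obs:schur} applies with $H=G^{X/L}$. For a
unit vector $v\in V^H$ it gives
\[
 \|P_{L'}v\|^2\le\|P_Kv\|^2=\E_{g\in K}\angles{\pi(g)v,v}
 =\E_{g\in K}\frac{\chi(g)}{\chi(1)}=\frac{\dim V^K}{\dim V}.
\]
Write $V=V'\otimes V''$, where $V'\defeq\bigotimes_iV_{z_i}$. Then $V'$ is an
irreducible representation of $K$, and $\dim V'\ge2^{s-1}$ because $G$ is
perfect. The multiplicity of its dual in $V''$ equals $\dim V^K$, so
\[
 \dim V^K\le\frac{\dim V''}{\dim V'}=\frac{\dim V}{(\dim V')^2}\le4^{1-s}\dim V.
\]
This proves \eqref{eq:angle}.

Finally, let $v$ be an eigenvector of $\sum_LP_L$ with eigenvalue $\lambda>0$,
and choose $L$ with $\|P_Lv\|$ maximal. Then $P_Lv\ne0$, so $L\subseteq W$, and
\[
 \lambda\|P_Lv\|\le\sum_{L'\subseteq W}\|P_LP_{L'}\|\,\|P_{L'}v\|
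 \le(1+2^{1-s}N_s)\,\|P_Lv\|.
\]
As $N_k\ge2^k-1$ and $N_s/N_k\le q^{s-k}\le2^{s-k}$, we obtain
$\lambda/N_k\le\varepsilon_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amplification}]
For $k=1$ there is nothing to prove. For $k\ge2$, put $w\defeq v-P_{G^X}v$. By
Lemma~\ref{lem:lines},
\[
 \E_L\,\delta_{G^{X/L}}(v)^2=\|w\|^2-\angles{\E_LP_Lw,w}
 \ge(1-\varepsilon_k)\,\delta_{G^X}(v)^2.
\]
Choose a line $L$ that attains at least the average, restrict the
representation to $G^{X/L}$, and repeat with $X/L$ in place of $X$. After $k-1$
steps we reach a one-dimensional quotient of $X$, that is, a subgroup $H_\ell$,
with
\[
 \delta_{H_\ell}(v)^2\ge\delta_{G^X}(v)^2\prod_{j=2}^k(1-\varepsilon_j).
\]
Since $\varepsilon_2=\frac56$, $\varepsilon_3\le\frac12$ and
$\sum_{j\ge4}\varepsilon_j\le\frac12$, the product is at least $1/24>1/5^2$.
\end{proof}

\section{One variable}\label{sec:one}

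We now study the group $G^F$ of functions of one variable $t\in F$.

\subsection*{Counting in \texorpdfstring{$\SL_2$}{SL2}}

Put $u_+(a)\defeq\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and
$u_-(a)\defeq\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:count}
Let $f\in F[t]$ have degree $j\ge1$, and let $r\ge2j$. At most
$4^rq^{2r-3j+2}$ tuples $(a_1,b_1,\ldots,a_r,b_r)\in(F^\times)^{2r}$ satisfy
\[
 g\defeq u_+(a_1t)\,u_-(b_1)\cdots u_+(a_rt)\,u_-(b_r)\equiv I\pmod f.
\]
\end{lemma}

\begin{proof}
Right multiplication by
$u_+(at)u_-(b)=\left(\begin{smallmatrix}1+abt&at\\b&1\end{smallmatrix}\right)$
takes a row $(\alpha',\beta')$ to the row $(\alpha,\beta)$ with
\[
 \beta=\beta'+at\alpha',\qquad\alpha=\alpha'+b\beta.
\]
Start from $(1,0)$. By induction, both entries have degree exactly $i$ after
$i\ge1$ steps. Each step can be read back from $(\alpha,\beta)$: the leading
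coefficients give $b$, hence $\alpha'$, hence $a$ and $\beta'$. So the first row
$(g_{11},g_{12})$ of $g$ determines the tuple, and $\deg g_{11}=r$. Also
$\deg g_{22}\le r-1$, because the second row of $u_+(a_1t)u_-(b_1)$ is constant.

Suppose that $g\equiv I\pmod f$. There are at most $q^{r-j}$ choices for
$g_{22}$. As $2-g_{11}-g_{22}=\det(g-I)$ is divisible by $f^2$, there are then at
most $q^{r+1-2j}$ choices for $g_{11}$. Finally, $g_{12}$ divides
$g_{11}g_{22}-1$. This polynomial is nonzero and has degree less than $2r$, so it
has at most $2^{2r}q$ divisors.
\end{proof}

\begin{proposition}\label{prop:SL2}
There is an absolute constant $q_0\ge20$ such that the following holds for
$q\ge q_0$. Let $\Gamma\defeq\SL_2(F)^F$ and
$U_+\defeq\{t\mapsto u_+(at):a\in F\}\le\Gamma$. Every vector $v$ in every
representation of $\Gamma$ satisfies
\[
 \delta_\Gamma(v)\ll\delta_\Delta(v)+\delta_{U_+}(v).
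\]
\end{proposition}

\begin{proof}
We may assume that $V$ is irreducible, with support $Z$ of size $j\ge1$.

Suppose first that $j\le2$. Every element of $\SL_2(F)$ has the form
$u_+(*)u_-(*)u_+(*)u_-(*)$, every function $Z\to F$ has the form $at+b$, and
$u_-(at)$ is conjugate to $u_+(-at)$ by a constant. So every element of
$\SL_2(F)^Z$ is the restriction of a bounded product of elements of
$\Delta\cup U_+$, and we are done.

Now let $j\ge3$. Put $P\defeq P_{U_+}$ and $Q\defeq P_{U_-}$, where
$U_-\le\Delta$ consists of the constants $u_-(b)$. It suffices to show that
$\|PQ\|^2\le1/2$ on $V$, because then
\[
 \|v\|\le\|v-Pv\|+\|P(v-Qv)\|+\|PQv\|
 \le\delta_{U_+}(v)+\delta_\Delta(v)+\|v\|/\sqrt2.
\]
In any representation $\pi$ of $\SL_2(F)^Z$, consider the operator
\[
 T\defeq(qP-I)(qQ-I)=\sum_{a,b\in F^\times}\pi\bigl(u_+(at)u_-(b)\bigr).
\]
By Jordan's lemma on two orthogonal projections, the space is an orthogonal sum
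of subspaces invariant under $P$ and $Q$, each either of dimension one, or of
dimension two with $P$ and $Q$ of rank one. On a summand of the first kind, $T$
is a real scalar. On a summand of the second kind, with the norm taken on that
summand,
\[
 \det T=(q-1)^2,\qquad\tr T=q^2\|PQ\|^2-2q+2.
\]
Hence every eigenvalue of $T$ is real or has absolute value $q-1$.

Suppose that $\|PQ\|^2>1/2$ on $V$. On some summand, either $T=(q-1)^2$ or
$\tr T>q^2/2-2q$. As $q\ge20$, in both cases $T$ has an eigenvalue on $V$ of
absolute value at least $q^2/5>q-1$, and this eigenvalue is real. The regular
representation of $\SL_2(F)^Z$ has dimension at most $q^{3j}$. It contains $V$
with multiplicity $\dim V\ge((q-1)/2)^j$, because the nontrivial irreducible
representations of $\SL_2(F)$ have dimension at least $(q-1)/2$. For the even
number $r\defeq4j$, the trace of $T^r$ in the regular representation therefore
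satisfies
\[
 \Bigl(\frac{q-1}2\Bigr)^j\Bigl(\frac{q^2}5\Bigr)^r-q^{3j}q^r
 \le\tr T^r\le q^{3j}\cdot4^rq^{2r-3j+2}.
\]
The upper bound is Lemma~\ref{lem:count} for $f=\prod_{z\in Z}(t-z)$, since only
the identity has nonzero trace. Dividing by $q^{2r}$ gives
$((q-1)/2)^j\le2\cdot20^{4j}q^2$. As $j\ge3$, this implies
$q-1\le4\cdot20^4q^{2/3}$, which is false for large $q$.
\end{proof}

\subsection*{From \texorpdfstring{$\SL_2$}{SL2} to the simple groups}

Call an injective homomorphism $u\colon(F,+)\to G$ \textbf{admissible} if either
$q<q_0$, or $u=\rho\circ u_+$ for a homomorphism $\rho\colon\SL_2(F)\to G$.

\begin{proposition}\label{prop:one}
Let $G\in\mathcal L$, let $u\colon F\to G$ be admissible, and let
$U\defeq\{t\mapsto u(at):a\in F\}\le G^F$. Every vector $v$ in every
representation of $G^F$ satisfies
\[
 \delta_{G^F}(v)\ll\delta_\Delta(v)+\delta_U(v).
\]
\end{proposition}

\begin{proof}
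We may assume that the representation is irreducible and nontrivial. Fix $z$ in
its support, and put $\eta\defeq\delta_\Delta(v)+\delta_U(v)$. We first find
$g\in G^F$ that is nontrivial at $z$, is trivial elsewhere, and has
$|g|_v\ll\eta$.

If $q\ge q_0$, pull the representation back to $\SL_2(F)^F$ by $\rho$. By
Proposition~\ref{prop:SL2}, every $g$ in the image of $\SL_2(F)^F$ has
$|g|_v\ll\eta$, and we take the one with $g(z)=u(1)$ that is trivial elsewhere.

If $q<q_0$, we use iterated commutators, as in \cite{MR}. For $y\ne z$, the
function $t\mapsto u(t-y)$ lies in $U\Delta$, and it is trivial at $y$ but not at
$z$. If $h$ and $h'$ are nontrivial at $z$, then so is $[h,ch'c^{-1}]$ for some
$c\in\Delta$, because the conjugates of $h'(z)$ generate $G$ and $G$ has trivial
center. This commutator is trivial wherever $h$ or $h'$ is. Combining the $q-1$
functions in this way gives $g$ as a word in $U\cup\Delta$ whose length is
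bounded in terms of $q_0$.

Now let $w\defeq P_\Delta v$, so that $\|v-w\|\le\eta$, and let $\chi_z$ be the
character of $V_z$. By Observation~\ref{obs:schur} with $H=\Delta$ and
$Y=\{z\}$, and by Theorem~\ref{thm:gluck},
\[
 |g|_w^2=2\Bigl(1-\operatorname{Re}\frac{\chi_z(g(z))}{\chi_z(1)}\Bigr)\|w\|^2
 \ge2(1-\theta)\|w\|^2.
\]
Hence $\|w\|\ll|g|_w\le|g|_v+2\eta\ll\eta$, and $\|v\|\le\|w\|+\eta\ll\eta$.
\end{proof}

\section{Many variables}

In high rank the field is much smaller than the group, so we use matrices as
variables. Let $M_n(F)$ be the space of $n$-by-$n$ matrices, and regard the
elements of $F^n$ as columns.

\begin{lemma}\label{lem:structure}
For every $G\in\mathcal L$ there are a finite field $F=\F_q$, an integer $n\ge1$
with $\log|G|\ll n^2\log q$, an admissible $u\colon F\to G$ and a function
$e\colon M_n(F)\to G$ with the following property. For all $a,b\in F^n$, the
function $y\mapsto u(a^{\mathsf T}yb)$ on $M_n(F)$ is a product of at most four
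conjugates of $e^{\pm1}$ by constants.
\end{lemma}

\begin{proof}
A simple group of Lie type over $\F_q$ whose untwisted root system has rank $N$
satisfies $\log|G|\ll N^2\log q$ (see \cite[Table~24.1]{MT}). There are three
cases.

\emph{Rank $N\ge9$.} Here $G$ is classical. Either $G=\PSL_{N+1}(F)$, or its
natural module has Witt index at least $N/2$. Let $n\defeq\lfloor N/4\rfloor-1$.
Then $\SL_{2n+2}(F)$ maps to $G$ with central kernel: it acts on a block of
coordinates in the linear case, and on a dual pair of totally singular subspaces
otherwise. Divide its matrices into blocks of sizes $1,n,n,1$, and let
$e_{ij}(\cdot)$ denote the images in $G$ of the block elementary matrices. Take
$u\defeq e_{14}$, which comes from the copy of $\SL_2(F)$ in the four corners,
and $e\defeq e_{23}$. The required product is
\[
 u(a^{\mathsf T}yb)=\bigl[[e_{12}(a^{\mathsf T}),e(y)],\,e_{34}(b)\bigr].
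\]

\emph{Rank $N\le8$ and $q\ge q_0$.} As $G$ is not a Suzuki group, it contains
$\SL_2(F)$ or $\PSL_2(F)$. Such a subgroup is generated by two opposite root
subgroups, except in ${}^2G_2(q)$, where it lies in the centralizer of an
involution (see e.g.\ \cite{LNS}). Take $n\defeq1$, and let $e=u$ be the image of
$u_+$. Every element of $F$ is a sum of two squares, and for $\lambda\ne0$,
conjugation by $\diag(\lambda,\lambda^{-1})$ takes $u_+(y)$ to $u_+(\lambda^2y)$.
So two conjugates suffice.

\emph{The remaining groups.} There are finitely many of these. Take
$F\defeq\F_2$, $n\defeq1$ and $e=u$, where $u(1)$ is any involution.
\end{proof}

We also need the existence of good linear codes, in the following form of the
Gilbert--Varshamov bound.

\begin{observation}\label{obs:code}
For every $k\ge1$ there are $c_1,\ldots,c_{8k}\in F^k$ such that each nonzero
$x\in F^k$ has $c_i\cdot x\ne0$ for at least $k$ indices $i$.
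\end{observation}

\begin{proof}
For independent uniform $c_i$, the probability that some nonzero $x$ is
orthogonal to $7k$ of them is at most $q^k\binom{8k}kq^{-7k}\le24^k\,2^{-6k}<1$.
\end{proof}

Fix $G,F,n,u,e$ as in Lemma~\ref{lem:structure}, and vectors
$c_i=(c_{i1},\ldots,c_{ik})$ as in Observation~\ref{obs:code}. Let
$X\defeq M_n(F)^k$. For $1\le i\le8k$, define $y_i\colon X\to M_n(F)$ and
$\sigma_i\in G^X$ by
\begin{equation}\label{eq:generators}
 y_i(x_1,\ldots,x_k)\defeq\sum_{j=1}^kc_{ij}x_j,\qquad\sigma_i\defeq e\circ y_i.
\end{equation}

\begin{proposition}\label{prop:many}
Every vector $v$ in every representation $\pi$ of $G^X$ satisfies
\[
 \delta_{G^X}(v)^2\ll\delta_\Delta(v)^2+\frac1{8k}\sum_{i=1}^{8k}|\sigma_i|_v^2.
\]
\end{proposition}

\begin{proof}
Let $\Lambda\defeq\{u\circ\ell:\ell\in X^*\}$, a subgroup of $G^X$ isomorphic to
$X^*$. For $\ell\in X^*$, let
$U_\ell\defeq\{u\circ(\lambda\ell):\lambda\in F\}\le\Lambda$. For $\ell\ne0$, the
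isomorphism $G^F\to H_\ell$ preserves the constants and takes $U$ to $U_\ell$.
Hence, by Theorem~\ref{thm:amplification} and Proposition~\ref{prop:one},
\begin{equation}\label{eq:to-abelian}
 \delta_{G^X}(v)\le5\max_{\ell\ne0}\delta_{H_\ell}(v)
 \ll\delta_\Delta(v)+\delta_\Lambda(v).
\end{equation}

Fix a nontrivial additive character $\psi$ of $F$. Decompose
$v=\sum_{x\in X}v_x$ according to the characters of $\Lambda$, so that
$\pi(u\circ\ell)v_x=\psi(\ell(x))v_x$. Then
\[
 \delta_\Lambda(v)^2=\sum_{x\ne0}\|v_x\|^2,\qquad
 \delta_{U_\ell}(v)^2=\sum_{x:\,\ell(x)\ne0}\|v_x\|^2.
\]
Choose $1\le i\le8k$ and $a,b\in F^n$ independently and uniformly, and consider
the random form $\ell(x)\defeq a^{\mathsf T}y_i(x)b$. Let $x\ne0$. By
Observation~\ref{obs:code}, applied in a matrix position where some $x_j$ is
nonzero, $y_i(x)\ne0$ with probability at least $1/8$. Given this, $\ell(x)\ne0$
with probability at least $(1-1/q)^2\ge1/4$. Therefore
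\begin{equation}\label{eq:bias}
 \delta_\Lambda(v)^2\le32\,\E_{i,a,b}\,\delta_{U_\ell}(v)^2.
\end{equation}
By Lemma~\ref{lem:structure}, applied to the vectors $\lambda a$ and $b$, every
element of $U_\ell$ is a product of at most four conjugates of $\sigma_i^{\pm1}$
by constants. So $\delta_{U_\ell}(v)\ll|\sigma_i|_v+\delta_\Delta(v)$. Substitute
this in \eqref{eq:bias}, and use \eqref{eq:to-abelian}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $m$ coordinate projections $G^m\to G$ are distinct homomorphisms, each
determined by its values on $d$ generators, so $m\le|G|^d$. Take $F,n,u,e$ from
Lemma~\ref{lem:structure}, and let $k$ be the least integer with
$q^{n^2k}\ge|G|^d$. Then $k\ll d$, and $G^m$ is a quotient of $G^X$ for
$X=M_n(F)^k$. It suffices to treat $G^X$.

Regard the multiset $S_0$ of Theorem~\ref{thm:KLN} as lying in $\Delta$. Let $S$
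consist of $k$ copies of $S_0$ and the $16k$ elements $\sigma_i^{\pm1}$ of
\eqref{eq:generators}. Then $S$ is symmetric, and $|S|=(|S_0|+16)k\ll d$. By
\eqref{eq:gap} for $S_0$ and by Proposition~\ref{prop:many}, every vector $v$ in
every representation of $G^X$ satisfies
\[
 E_S(v)\gg E_{S_0}(v)+\frac1{8k}\sum_i|\sigma_i|_v^2
 \gg\delta_\Delta(v)^2+\frac1{8k}\sum_i|\sigma_i|_v^2
 \gg\delta_{G^X}(v)^2.
\]
Thus $\gap_{G^X}(S)\gg1$, and in particular $S$ generates $G^X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sabatini}]
Let $p\ge q_0$, and let $S$ consist of the three elements and their inverses. By
Selberg's theorem (see \cite[Section~4.4]{LubotzkyBook}), the matrices
$u_+(\pm1)$ and $u_-(\pm1)$ have a uniform gap in $\SL_2(\F_p)$, so
$\delta_\Delta(v)^2\ll E_S(v)$. As in Lemma~\ref{lem:structure}, every element of
$U_+$ is a product of at most two conjugates of $t\mapsto u_+(t)$ by constants.
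Hence $\delta_{U_+}(v)^2\ll E_S(v)$ too, and Proposition~\ref{prop:SL2} completes
the proof.
\end{proof}

\section*{Glossary of Notation}
\addcontentsline{toc}{section}{Glossary of Notation}

{\footnotesize
\begin{tabular}{@{}l@{\quad}p{0.75\textwidth}@{}}
$F,\ q_0$ & the field $\F_q$, and the threshold in Proposition~\ref{prop:SL2}\\
$G^X,\ \Delta,\ H_\ell$ & all functions $X\to G$, the constants, and the functions of the form $\ell$\\
$P_H,\ \delta_H(v)$ & the projection onto $V^H$, and the distance from $v$ to $V^H$\\
$|g|_v,\ E_S(v)$ & $\|\pi(g)v-v\|$, and half its mean square over $S$\\
$Z$ & the support of an irreducible representation of $G^X$\\
$n,\ u,\ e$ & the data attached to $G$ in Lemma~\ref{lem:structure}\\
$\sigma_i$ & the generators defined in \eqref{eq:generators}
\end{tabular}}

\end{document}
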